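\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp bounds for singular sets]
{Sharp bounds for singular sets in geodesically complete spaces with an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Upper curvature bounds, strainers, quantitative stratification, Brascamp--Lieb inequality, DC-functions}
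\subjclass[2020]{53C20, 53C21, 53C23}

\begin{abstract}
In an $n$-dimensional, locally compact, geodesically complete space with an upper curvature bound, the set of points which are not $(k+1,\delta)$-strained locally has $k$-dimensional Hausdorff measure $O(\delta^{k+1-n})$. We prove this for all $k<n$, together with stronger integral and packing estimates, and show that the exponent is optimal. This establishes the counterparts, for upper curvature bounds, of two conjectures of Li and Naber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A metric space $X$ is called \emph{GCBA} if it is separable, locally compact, locally geodesically complete and has curvature bounded from above. The structure theory of these spaces is due to Lytchak and Nagano \cite{LN}. It rests on the open sets $X_{k,\delta}$ of \emph{$(k,\delta)$-strained} points, at which the tangent space splits off $\R^k$ up to an error $\delta$, and on the sets $X_{k,0}=\bigcap_{\delta>0}X_{k,\delta}$, where the splitting is exact. Local statements are formulated in \emph{tiny balls}, whose geometry is controlled by a doubling constant called the \emph{capacity}. The definitions are recalled in Section \ref{sec:prel}.

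The stratification theorem \cite[Theorem 1.6]{LN} says that $X\setminus X_{k+1,0}$ is countably $k$-rectifiable. Its quantitative form \cite[Proposition 10.6]{LN}, which underlies the results of that paper on dimension and measure, provides the bound
\begin{equation}\label{eq:old}
\Ha^k(U\setminus X_{k+1,\delta})\le C(N,\delta)\cdot r_0^k
\end{equation}
in a tiny ball $U$ of radius $r_0$ and capacity bounded by $N$. The constant comes from repeated pigeonhole arguments, and its dependence on $\delta$ is left unspecified. Since then, Nagano has described the singularities of codimension one \cite{Nag}, and Nagano, Shioya and Yamaguchi have proved a Gauss--Bonnet theorem for two-dimensional GCBA spaces \cite{NSY}.

For $n$-dimensional Alexandrov spaces with a lower curvature bound, the analogue of \eqref{eq:old} was proved by Li and Naber. They conjectured that the constant grows like $\delta^{k+1-n}$, and that the estimate holds in a form which is summable over dyadic values of $\delta$, \cite[Conjectures 1.1 and 1.2]{LiN}. We prove both statements for GCBA spaces.

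\subsection{Main results}
In all statements below, $U$ is a tiny ball of radius $r_0$ and capacity bounded by $N$ in a GCBA space $X$, and $C$ denotes a constant depending only on $N$.

\begin{thm}\label{thm:main}
Let $n=\dim(U)$. For all $0\le k<n$ and $0<\delta\le 1$,
$$\Ha^k(U\setminus X_{k+1,\delta})\le C\cdot\delta^{\,k+1-n}\cdot r_0^k\,.$$
The exponent of $\delta$ is optimal for every $n$ and $k$.
\end{thm}

The theorem follows from an estimate which accounts for all singular points at once. Set
$$\delta_j(x):=\inf\{\delta>0\mid x\in X_{j,\delta}\}\,.$$
Then $\delta_1\le\delta_2\le\dots$, and $\delta_j$ vanishes exactly on $X_{j,0}$. The local dimension of $X$ need not be constant, so we consider the open set $U^{\le n}$ of points $x\in U$ with $\dim(T_xX)\le n$. An empty product equals $1$.

\begin{thm}\label{thm:integral}
For all $0\le k<n\le\dim(U)$,
$$\int_{U^{\le n}\setminus X_{k+1,0}}\delta_{k+1}\cdot\delta_{k+2}\cdots\delta_{n-1}\;d\Ha^k\le C\cdot r_0^k\,.$$
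\end{thm}

The integrand is optimal in each variable separately, see Proposition \ref{prop:example}. For $k=n-2$ the theorem bounds the total curvature concentrated at cone singularities.

\begin{cor}\label{cor:angle}
Let $Y$ be the set of points $x\in U$ at which $T_xX$ is the product of $\R^{n-2}$ and the cone over a circle of length $2\pi+\alpha(x)$, with $\alpha(x)>0$. Then
$\int_Y\alpha\,d\Ha^{n-2}\le C\cdot r_0^{n-2}$.
\end{cor}

Theorem \ref{thm:integral} is in turn deduced from a packing inequality.

\begin{thm}\label{thm:packing}
Let $1\le n\le\dim(U)$. Assume that $x_1,\dots,x_l\in U^{\le n}$ and $\rho_1,\dots,\rho_l\in(0,1]$ satisfy $d(x_i,x_{i'})\ge\rho_i\cdot r_0$ for all $i\ne i'$. Then
\begin{equation}\label{eq:packing}
\sum_{i=1}^l\frac{\delta_n(x_i)}{\delta_n(x_i)+\rho_i}\cdot\prod_{j=1}^{n-1}\bigl(\delta_j(x_i)+\rho_i\bigr)\le C\,.
\end{equation}
In particular, for $k\le n-2$ and all $\delta,\rho\in(0,1]$, any $(\rho\cdot r_0)$-separated subset of $U^{\le n}\setminus X_{k+1,\delta}$ has at most $C\cdot\delta^{\,k+1-n}\cdot\rho^{-k}$ elements.
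\end{thm}

Li and Naber measure singularities by Gromov--Hausdorff distances. Denote by $\epsilon_j(x)$ the infimum of the Gromov--Hausdorff distances from the closed unit ball of $T_xX$ to closed unit balls in products $\R^j\times Z$, where $Z$ is any metric space. Set $S^k_\epsilon:=\{x\in U\mid\epsilon_{k+1}(x)\ge\epsilon\}$. As rescaled balls converge to the tangent space, this set contains all points of $U$ which are $(k,\epsilon)$-singular in the sense of \cite{LiN}. We show that $\epsilon_j$ and $\delta_j$ agree up to a bounded factor, and obtain:

\begin{cor}\label{cor:LiNaber}
Let $n=\dim(U)$. Then $\Ha^{n-1}(\bigcup_{\epsilon>0}S^{n-1}_\epsilon)\le C\cdot r_0^{n-1}$ and, for all $0\le k\le n-2$,
$$\sum_{i=0}^\infty 2^{-i(n-k-1)}\cdot\Ha^k(S^k_{2^{-i}})\le C\cdot r_0^k\,.$$
\end{cor}

A part of our argument also strengthens the rectifiability statement of \cite{LN}. Countably many biLipschitz pieces can be replaced by a bounded number of $\DC$-graphs.

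\begin{thm}\label{thm:DC}
Let $n=\dim(U)$. There is a $C$-biLipschitz embedding $F:U\to\R^m$ with convex coordinates and $m\le C$, which has the following property. For $0\le k\le n$ and $0<\delta\le1$, the set $F(U\setminus X_{k+1,\delta})$ is covered by at most $C\cdot\delta^{-n}$ graphs of maps $\R^k\to\R^{m-k}$ over coordinate subspaces. Each component of these maps is a difference of two $C$-Lipschitz convex functions.
\end{thm}

For $k=n$, this writes all of $U$ as a union of at most $C$ sets which are $C$-biLipschitz to subsets of $\R^n$. We do not claim that the number $\delta^{-n}$ is optimal.

\begin{rem}
For Riemannian manifolds with an upper curvature bound, Fujioka \cite{Fuj} has bounded the integral of the scalar curvature from below. Corollary \ref{cor:angle} is a singular counterpart of his result. For related questions under lower curvature bounds see \cite{Li}. Our proofs do not apply in that setting, and they say nothing about the original conjectures of \cite{LiN}.
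\end{rem}

\subsection{Main tools}
The coordinates of $F$ are strictly convex functions of the distances to finitely many points. To $x\in U$ we attach a convex set $K_x\subset\R^m$ of weights $\lambda$ such that $x$ minimizes $\lambda\cdot F$. These are pieces of the fibers of a barycenter map, of the kind introduced by Kleiner \cite{Kl}. The sets $K_x$ are disjoint, and the $j$-th smallest width of $K_x$ is at least a fixed multiple of $\delta_j(x)$, Proposition \ref{prop:width}. This is modeled on the study of subdifferentials of convex functions in \cite{Zaj} and \cite{AAC}. A volume count then leads to the rate $\delta^{k-n}$, which is the correct one for convex functions on $\R^n$.

The remaining factor $\delta$ comes from an integral bound on the curvature. Fix any finite set of points with Euclidean tangent spaces. Choose a Gaussian vector $\lambda$, and then three points of the set, independently and with probabilities proportional to $e^{-\lambda\cdot F/\varepsilon}$. In Theorem \ref{thm:random} we show that the expected defect in the law of cosines for this triangle is $O(\varepsilon^2)$. The proof linearizes the problem at one vertex, applies a spectral estimate there and sums over all vertices. This scheme is that of Garland's method \cite{Gar}, see \cite{IN} for its version in Hadamard spaces. Our spectral estimate is the variance inequality of Brascamp and Lieb \cite{BL}. The packing inequality follows by placing one small triangle near each of the points $x_i$.

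\subsection{Structure of the paper}
Section \ref{sec:prel} lists the results of \cite{LN} that we use. Section \ref{sec:cones} contains linear estimates in tangent spaces. In Section \ref{sec:defect} we introduce the defect of a triangle and the map $F$. The sets $K_x$ are studied in Section \ref{sec:bary}, where Theorem \ref{thm:DC} is proved. Section \ref{sec:random} deals with random triangles. The upper bounds are derived in Section \ref{sec:size}, and their optimality in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prel}

\subsection{Tiny balls}
We refer to \cite{BH} for the basic theory of $\CAT(\kappa)$ spaces. Let $R_\kappa$ be the diameter of the model surface of curvature $\kappa$. An open ball $U=B_{r_0}(o)$ in a GCBA space is \emph{tiny} if $r_0\le\min\{1,R_\kappa/100\}$ and $\tilde U=\bar B_{10r_0}(o)$ is compact and $\CAT(\kappa)$. Its \emph{capacity is bounded by $N$} if $\bar B_{5r_0}(o)$ is $N$-doubling. The last condition means that $\frac r2$-separated subsets of its balls of radius $r$ have at most $N$ elements.

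All our statements are invariant under scaling. In Sections \ref{sec:prel}--\ref{sec:size} we therefore assume that
$$r_0=\pi/100\quad\text{and}\quad\kappa=1\,.$$
We also assume that $U$ is not a singleton. Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $N$ and may change from line to line.

We write $T_x$ for the tangent space and $\Sigma_x\subset T_x$ for the space of directions at $x$. The metric of $T_x$ is denoted by $d$ and that of $\Sigma_x$ by $\angle$. Directions at angle $\pi$ are \emph{antipodes}. For $x\in U$, the cone $T_x$ is proper, $N$-doubling, geodesically complete and $\CAT(0)$. The space $\Sigma_x$ is compact, geodesically complete and $\CAT(1)$, and each of its elements is the starting direction of a geodesic of length $5r_0$, \cite[Subsection 5.5]{LN}. We call $x$ a \emph{Euclidean point} if $T_x$ is a Euclidean space, of any dimension.

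\subsection{Strained points}\label{subsec:facts}
Directions $v,\bar v\in\Sigma_x$ are \emph{opposite $\delta$-spherical points} if $\angle(v,\xi)+\angle(\xi,\bar v)<\pi+\delta$ for all $\xi\in\Sigma_x$. A tuple $(v_1,\dots,v_j)$ is \emph{$\delta$-spherical} if each $v_i$ has such an opposite point $\bar v_i$ and, for $i\ne l$, all angles between $\{v_i,\bar v_i\}$ and $\{v_l,\bar v_l\}$ are less than $\frac\pi2+\delta$. The set $X_{j,\delta}$ consists of the points $x$ for which $\Sigma_x$ contains a $\delta$-spherical $j$-tuple. It is open, \cite[Corollary 7.9]{LN}. Thus $\delta_j:U\to[0,\pi]$ is upper semicontinuous.

We will use the following facts, where $x\in U$ and $n=\dim(T_x)$.

\begin{enumerate}
\item[(F1)] If $v,\bar v$ are opposite $\delta$-spherical points, then every antipode of $v$ is $2\delta$-spherical and makes an angle less than $\delta$ with $\bar v$. The angles between distinct members of a $\delta$-spherical tuple differ from $\frac\pi2$ by less than $2\delta$, \cite[Lemma 6.3, Corollary 6.5]{LN}.
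\item[(F2)] Small balls around $x$ have topological and Hausdorff dimension $n$. Euclidean points are dense in $U$, \cite[Theorems 1.1--1.3]{LN}.
\item[(F3)] We have $\dim(U)\le C$, and $\delta_j(x)\ge\frac1{4(n+1)}\ge c$ for all $j>n$. This follows from (F2) and \cite[Corollary 5.4, Lemma 8.2]{LN}.
\item[(F4)] There is a $1$-Lipschitz surjection $\Sigma_x\to\Sph^{n-1}$, \cite[Proposition 11.3]{LN}.
\item[(F5)] There is $\delta_*=\delta_*(N)>0$ with the following property. If the directions from $x$ to $q_1,\dots,q_n\in\tilde U$ form a $\delta_*$-spherical tuple, then the map $(d(q_1,\cdot),\dots,d(q_n,\cdot))$ is $2\sqrt n$-biLipschitz near $x$. This follows from (F2) and \cite[Corollary 11.2 and its proof]{LN}.
\end{enumerate}

\section{Tangent spaces}\label{sec:cones}

\subsection{Scalar products}
In this section we fix $x\in U$ and write $T=T_x$, $\Sigma=\Sigma_x$. For $v,w\in T$ set $\ip vw=|v||w|\cos\angle(v,w)$. If $\xi\in\Sigma$, then $-\ip\cdot\xi$ is the Busemann function of the ray through $\xi$. So it is convex and $1$-Lipschitz. By \emph{homogeneous} we mean positively homogeneous of degree one.

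\begin{lem}\label{lem:cone}
The following hold true.
\begin{enumerate}
\item For $v,w\in T$ we have $d(v,w)=\max_{\xi\in\Sigma}(\ip v\xi-\ip w\xi)$.
\item Let $v,\xi\in\Sigma$. Then $\ip v\xi+\ip u\xi\le0$ for every antipode $u$ of $v$, with equality for some antipode.
\item Let $\psi:T\to\R$ be continuous, convex and homogeneous. If $A\subset\Sigma$ is $\frac12$-dense, then $\max_\Sigma|\psi|\le2\sup_A\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inequality $\ge$ is clear. For $v\ne w$, extend the geodesic from $w$ to $v$ to a ray $\gamma$, and let $\xi_t$ be the direction of $\gamma(t)$. For fixed $u\in T$ we have $d(u,\gamma(t))=|\gamma(t)|-\ip u{\xi_t}+o(1)$ as $t\to\infty$. Hence any limit point of $\xi_t$ gives equality.

(2) The inequality is the triangle inequality in $\Sigma$. If $0<\angle(v,\xi)<\pi$, we obtain equality by extending the geodesic from $v$ to $\xi$ to length $\pi$. The other cases are trivial.

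(3) Put $S=\max_\Sigma\psi$. Then $S\ge0$, since there is a line through the vertex. Along any ray $\gamma$, the convex function $\psi\circ\gamma$ is at most $S\cdot(t+|\gamma(0)|)$, so its slopes are at most $S$. Every segment extends to a ray. Thus $\psi$ is $S$-Lipschitz, which gives $\max_\Sigma|\psi|=S\le\sup_A\psi+S/2$.
\end{proof}

Let $v,\bar v$ be opposite $\delta$-spherical points and let $u$ be an antipode of $v$. By (F1) and the equality case in (2), all $\xi\in\Sigma$ satisfy
\begin{equation}\label{eq:opposite}
|\ip v\xi+\ip{\bar v}\xi|\le\delta\quad\text{and}\quad|\ip v\xi+\ip u\xi|\le2\delta\,.
\end{equation}
The converse also holds with a linear bound.

\begin{lem}\label{lem:criterion}
Let $v_1,\dots,v_j\in\Sigma$ and $w_1,\dots,w_j\in T$. Assume that $|\ip{v_i}{v_l}|\le\tau$ for $i\ne l$, and that $|\ip{v_i}\xi+\ip{w_i}\xi|\le\tau$ for all $i$ and all $\xi\in\Sigma$. Then $\delta_j(x)\le8\tau$.
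\end{lem}

\begin{proof}
If $u$ is an antipode of $v_i$, then $\ip u\xi-\ip{w_i}\xi\le\tau$ for all $\xi\in\Sigma$. Hence $d(u,w_i)\le\tau$, by Lemma \ref{lem:cone}. Fix an antipode $\bar v_i$ of $v_i$. Any other antipode makes an angle at most $\pi\tau$ with $\bar v_i$. Therefore $\angle(v_i,\xi)+\angle(\xi,\bar v_i)\le\pi+\pi\tau$ for all $\xi$.

We also have $|\ip{v_i}\xi+\ip{\bar v_i}\xi|\le2\tau$. For $i\ne l$ this gives $|\ip{\bar v_i}{v_l}|\le3\tau$ and $|\ip{\bar v_i}{\bar v_l}|\le5\tau$. So all the relevant angles are at most $\frac\pi2+\frac{5\pi}2\tau$.
\end{proof}

\subsection{Branching}
We measure the branching of geodesics at $x$ by
$$\theta(x):=\max\{-\ip v\xi-\ip u\xi\mid v,u,\xi\in\Sigma,\ \angle(v,u)=\pi\}\in[0,2]\,.$$

\begin{lem}\label{lem:theta}
If $n=\dim(T_x)$, then $\frac18\delta_n(x)\le\theta(x)\le C\delta_n(x)$.
\end{lem}

\begin{proof}
Let $v_i,w_i\in\Sigma$ be preimages of the coordinate vectors $e_i,-e_i$ under the map from (F4). They are antipodes, so $|\ip{v_i}\xi+\ip{w_i}\xi|\le\theta(x)$ on $\Sigma$. For $\xi=v_l$ with $l\ne i$ both summands are non-positive. Hence $|\ip{v_i}{v_l}|\le\theta(x)$, and Lemma \ref{lem:criterion} gives the first inequality.

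For the second one it suffices to consider opposite $\delta$-spherical $n$-tuples $(v_i)$, $(\bar v_i)$ with $\delta\le\delta_*$, and to prove $\theta(x)\le C\delta$. By (F5) and the first variation formula, $G=(\ip\cdot{v_i})_{i}:T\to\R^n$ is $2\sqrt n$-biLipschitz. For any antipodes $v,u\in\Sigma$, Lemma \ref{lem:cone}(2) and \eqref{eq:opposite} give
$$-\ip v{v_i}\ge\ip u{v_i}\ge-\ip u{\bar v_i}-\delta\ge\ip v{\bar v_i}-\delta\ge-\ip v{v_i}-2\delta\,.$$
Thus any two antipodes $u,u'$ of $v$ satisfy $d(u,u')\le4n\delta$. Given $\xi\in\Sigma$, choose $u'$ with $\ip{u'}\xi=-\ip v\xi$. Then $-\ip v\xi-\ip u\xi\le d(u,u')\le4n\delta$.
\end{proof}

\subsection{Distance from products}
The next result is a linear version of \cite[Proposition 6.6]{LN}. It is needed only for Corollary \ref{cor:LiNaber}.

\begin{prop}\label{prop:GH}
There is a constant $C_j$ depending only on $j$, such that $\delta_j(x)\le C_j\cdot\epsilon_j(x)$ and $\epsilon_j(x)\le C_j\cdot\delta_j(x)$.
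\end{prop}

\begin{proof}
In this proof, the norms of all vectors and the constants in $O(\cdot)$ are bounded in terms of $j$. Let $B$ be the closed unit ball of $T$.

Consider a correspondence of small distortion $\epsilon$ between $B$ and the closed unit ball around $(0,z)\in\R^j\times Z$. Every $u\in B$ has distance $1+|u|$ from some point of $B$. So the points corresponding to $(0,z)$ have norm at most $\epsilon$. Let $v_i,w_i$ correspond to $(\pm\frac12e_i,z)$. If $\xi$ corresponds to $(t,z')$, the law of cosines gives $\ip{v_i}\xi=\frac12t_i+O(\epsilon)$ and $\ip{w_i}\xi=-\frac12t_i+O(\epsilon)$. We divide $v_i$ and $w_i$ by $|v_i|$ and obtain $\delta_j(x)=O(\epsilon)$ from Lemma \ref{lem:criterion}.

Conversely, let $(v_i),(\bar v_i)$ be opposite $\delta$-spherical $j$-tuples, with $\delta$ small. Set $G=(\ip\cdot{v_i})_i:T\to\R^j$. Let $u\in T$ and let $w$ be a positive multiple of some $v_i$ or $\bar v_i$. As in Lemma \ref{lem:cone}(2), $u$ and $w$ lie in a subcone which is a line or a flat half-plane and contains a vector $w'$ opposite to $w$ with $|w'|=|w|$. Form the sum $u+w$ in this subcone, so that $u=(u+w)+w'$. Since $\ip\cdot\xi$ is concave and homogeneous,
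$$\ip u\xi+\ip w\xi\le\ip{u+w}\xi\le\ip u\xi-\ip{w'}\xi\,.$$
We apply this $j$ times and use \eqref{eq:opposite}. For $u\in T$ and $t\in\R^j$ we obtain a vector $u\oplus t\in T$, such that
$$\ip{u\oplus t}\xi=\ip u\xi+t\cdot G(\xi)+O(\delta)\quad\text{for all }\xi\,.$$
Put $\beta(u,\xi)=\ip u\xi-G(u)\cdot G(\xi)$. This function is symmetric and homogeneous in each variable. The last formula and (F1) imply
$$G(u\oplus t)=G(u)+t+O(\delta)\,,\qquad\beta(u\oplus t,\xi)=\beta(u,\xi)+O(\delta)\,.$$

Consider the pseudometric $d_0(u,u')=\max_{\xi\in\Sigma}|\beta(u,\xi)-\beta(u',\xi)|$. Given $u,u'$, write $a=d_0(u,u')$, $g=G(u)-G(u')$ and $R=\sqrt{a^2+|g|^2}$. We claim that
\begin{equation}\label{eq:pythagoras}
d(u,u')=R+O(\delta)\,.
\end{equation}
For $\xi\in\Sigma$, the vector $\zeta=\xi\oplus(-G(\xi))$ satisfies $|\zeta|^2+|G(\xi)|^2=1+O(\delta)$. Hence
$$\ip u\xi-\ip{u'}\xi\le a|\zeta|+|g||G(\xi)|+O(\delta)\le R+O(\delta)\,,$$
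and $d(u,u')\le R+O(\delta)$ by Lemma \ref{lem:cone}(1). For the reverse inequality assume $R>0$. After possibly exchanging $u$ and $u'$, we find $\xi\in\Sigma$ with $\beta(u,\xi)-\beta(u',\xi)=a$. The vector $\zeta=(\frac aR\xi)\oplus(\frac gR-\frac aRG(\xi))$ satisfies $|\zeta|^2\le1+O(\delta)$ and $\ip u\zeta-\ip{u'}\zeta=R+O(\delta)$. This proves \eqref{eq:pythagoras}.

Let $Z$ be the metric quotient of $(B,d_0)$. By \eqref{eq:pythagoras}, the map $u\mapsto(G(u),[u])$ from $B$ to $\R^j\times Z$ has distortion $O(\delta)$. If we precompose it with a homothety of ratio $1-O(\delta)$, it takes values in the unit ball around $(0,[0])$. Let $(t,[u])$ be any point of this ball, with $u\in B$. Then $u'=u\oplus(t-G(u))$ satisfies $G(u')=t+O(\delta)$ and $d_0(u,u')=O(\delta)$, hence $|u'|\le1+O(\delta)$ by \eqref{eq:pythagoras}. So the image of our map is $O(\delta)$-dense, and $\epsilon_j(x)=O(\delta)$.
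\end{proof}

\section{Triangles and distance coordinates}\label{sec:defect}

\subsection{The defect}
For $x\in U$ and $y\in\tilde U$, let $\ell_xy\in T_x$ be the vector of norm $\sin d(x,y)$ pointing to $y$. Set $q(x,y)=2-2\cos d(x,y)$, so that $q\ge\frac12d^2$ on $\tilde U$. The \emph{defect} of the triangle $xyz$ at the vertex $x$ is
$$\Delta(x;y,z):=2\bigl(\cos d(x,y)\cos d(x,z)+\ip{\ell_xy}{\ell_xz}-\cos d(y,z)\bigr)\,.$$
The $\CAT(1)$ condition says that $\Delta\ge0$. Angles are upper semicontinuous, \cite[Proposition II.3.3]{BH}, so $\Delta$ is lower semicontinuous. For the vectors $V_xy:=(-\frac12q(x,y),\ell_xy)\in\R\times T_x$, a direct computation gives $|V_xy|^2=q(x,y)$ and
\begin{equation}\label{eq:defect}
\Delta(x;y,z)=q(y,z)-q(x,y)-q(x,z)+2\ip{V_xy}{V_xz}\,.
\end{equation}

\subsection{The embedding}
Choose an $\frac{r_0}{100}$-dense set $\{p_1,\dots,p_m\}$ in the sphere of radius $3r_0$ around the center of $U$. By the doubling property we can take $m\le C$. Repeating points if necessary, we assume $m>\dim(U)$. Every geodesic of length $5r_0$ which starts at $x\in U$ meets this sphere, and $2r_0\le d(x,p_a)\le4r_0$. By angle comparison, the directions $\xi_a\in\Sigma_x$ from $x$ to the points $p_a$ are $\frac12$-dense in $\Sigma_x$.

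Define $F=(f_1,\dots,f_m):U\to\R^m$ by $f_a=-\cos d(p_a,\cdot)$. Each $f_a$ is convex and $1$-Lipschitz. So is its differential, which by the first variation formula equals
$$D_xf_a(v)=-\ip v{\ell_xp_a}=-s_a\ip v{\xi_a}\,,\qquad s_a=\sin d(x,p_a)\in[r_0,1]\,.$$
Lemma \ref{lem:cone}(3), applied to $-\ip v\cdot$, gives
\begin{equation}\label{eq:max}
\max_aD_xf_a(v)\ge\tfrac{r_0}2|v|\quad\text{for all }v\in T_x\,.
\end{equation}
From $\Delta(x;y,p_a)\ge0$ and $\cos d(x,p_a)\ge\frac12$ we get, for all $x,y\in U$,
\begin{equation}\label{eq:convex}
f_a(y)-f_a(x)\ge D_xf_a(\ell_xy)+\tfrac14q(x,y)\,.
\end{equation}
These two inequalities show that $F$ is $C$-biLipschitz.

\section{Barycentric weights}\label{sec:bary}

\subsection{Definition}
Inequalities between vectors of $\R^m$ are understood coordinatewise, and $\mathbf 1=(1,\dots,1)$. Fix $x\in U$.

\begin{lem}\label{lem:minimax}
Let $\psi:T_x\to\R$ be convex, homogeneous and $1$-Lipschitz. Then there is $\mu\in[0,2/r_0]^m$ such that $\psi+\mu\cdot D_xF\ge0$ on $T_x$.
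\end{lem}

\begin{proof}
The functions $\psi_a=\psi+\frac2{r_0}D_xf_a$ are convex, and $\max_a\psi_a\ge0$ by \eqref{eq:max}. Consider the set of $b\in\R^m$ for which there is $v\in T_x$ with $b_a>\psi_a(v)$ for all $a$. It is open and convex, and it misses the origin. Hence some linear form $\sigma\ne0$ is non-negative on it. Necessarily $\sigma\ge0$ and $\sum\sigma_a\psi_a\ge0$. Normalize $\sum\sigma_a=1$ and take $\mu=\frac2{r_0}\sigma$.
\end{proof}

Consider the compact convex set
$$L_x:=\{\lambda\in\R^m\mid\lambda\ge0,\ |\lambda|\le1,\ \lambda\cdot D_xF\ge0\text{ on }T_x\}\,.$$
Lemma \ref{lem:minimax}, applied to $\psi=\frac1m\sum D_xf_a$, provides a vector $\lambda^0=\mathbf 1+m\mu$ with $\lambda^0\cdot D_xF\ge0$. We put $K_x:=\lambda^0+L_x\subset[1,C]^m$.

Let $\lambda\in K_x$. By \eqref{eq:convex},
\begin{equation}\label{eq:growth}
\lambda\cdot(F(y)-F(x))\ge\tfrac18d(x,y)^2\quad\text{for all }y\in U\,.
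\end{equation}
For any $v\in\Sigma_x$ and any antipode $u$ of $v$ we have
\begin{equation}\label{eq:slope}
0\le\lambda\cdot D_xF(v)\le\lambda\cdot(D_xF(v)+D_xF(u))\le C\theta(x)\,.
\end{equation}

\subsection{Widths}
By John's theorem, there are a point $z_x$ and a possibly degenerate ellipsoid $E_x$ centered at the origin, such that
$$z_x+E_x\subset K_x\subset z_x+m\cdot E_x\,.$$
Let $0\le\tau_1\le\dots\le\tau_m$ be the lengths of the semi-axes of $E_x$.

\begin{prop}\label{prop:width}
For all $1\le j\le m$ we have $\delta_j(x)\le C\tau_j$.
\end{prop}

\begin{proof}
We show that $\delta_j(x)\le C\tau$ for every $\tau>2m\tau_j$. Since $\delta_j\le\pi$, we may assume $\tau\le\frac1{2\sqrt m}$. Let $W\subset\R^m$ be the span of the first $j$ axes of $E_x$, and let $b\in W$ be a unit vector. As $0\in L_x$, we have $L_x\subset2m\cdot E_x$. Hence $|\lambda\cdot b|<\tau$ for all $\lambda\in L_x$.

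The set $\mathcal C=D_xF(T_x)+[0,\infty)^m$ is a convex cone, because the functions $D_xf_a$ are convex and homogeneous. The unit ball of its dual cone is $L_x$. Thus the distance from $\pm b$ to $\mathcal C$ equals $\max_{\lambda\in L_x}(\mp\lambda\cdot b)<\tau$. So there are $v,w\in T_x$ with
\begin{equation}\label{eq:vw}
D_xF(v)\le b+\tau\mathbf 1\quad\text{and}\quad D_xF(w)\le-b+\tau\mathbf 1\,.
\end{equation}
We draw three conclusions.

(a) We have $-|v|-\tau\le b_a\le|w|+\tau$ for all $a$. Hence one of the vectors $v,w$ has norm at least $\frac1{2\sqrt m}$. Replacing $b$ by $-b$ if necessary, we assume that it is $v$.

(b) Adding the inequalities \eqref{eq:vw}, we see that the convex homogeneous function $-\ip v\cdot-\ip w\cdot$ is at most $2\tau/r_0$ at all directions $\xi_a$. By Lemma \ref{lem:cone}(3),
$$|\ip v\xi+\ip w\xi|\le C\tau\quad\text{for all }\xi\in\Sigma_x\,.$$

(c) For $\xi\in\Sigma_x$, Lemma \ref{lem:minimax} provides $\mu_\xi\in[0,2/r_0]^m$, independent of $b$, with $\ip\cdot\xi\le\mu_\xi\cdot D_xF$. If $\mu_\xi\cdot b=0$, then \eqref{eq:vw} gives $\ip v\xi\le C\tau$ and $\ip w\xi\le C\tau$. Together with (b), this yields $|\ip v\xi|\le C\tau$.

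Now we construct $v_1,\dots,v_j\in\Sigma_x$ by induction. Given $v_1,\dots,v_{i-1}$ with $i\le j$, choose a unit vector $b\in W$ orthogonal to $\mu_{v_1},\dots,\mu_{v_{i-1}}$. Take $v,w$ as above and set $v_i=v/|v|$, $w_i=w/|v|$. By (a), (b) and (c), these vectors satisfy the assumptions of Lemma \ref{lem:criterion}, with $C\tau$ in place of $\tau$.
\end{proof}

\begin{cor}\label{cor:volume}
Let $\dim(T_x)\le n\le m$ and $0\le\rho\le1$. Then the closed $\rho$-neighborhood of $K_x$ in $\R^m$ has volume at least $c\cdot\prod_{j=1}^n(\delta_j(x)+\rho)$.
\end{cor}

\begin{proof}
The neighborhood contains an ellipsoid with semi-axes $\tau_j+\rho$. Apply Proposition \ref{prop:width}, and (F3) for the indices $j>n$.
\end{proof}

\subsection{Covering by graphs}
We can now adapt the argument of Zaj\'\i\v cek \cite{Zaj}.

\begin{proof}[Proof of Theorem \ref{thm:DC}]
Let $x\in U\setminus X_{k+1,\delta}$. Proposition \ref{prop:width} and (F3) give $\tau_{k+1}\ge c\delta$ and $\tau_{n+1}\ge c$.

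We will use the following observation twice. For every $l$-dimensional subspace of $\R^m$, the projection of its unit ball to some $l$-dimensional coordinate subspace contains the ball of radius $c$. Indeed, by the Cauchy--Binet formula one of these projections has Jacobian at least $\binom ml^{-1/2}$, and all its singular values are at most $1$.

First take $l=m-n$. We find $\lambda_x\in z_x+\frac12E_x$ having $m-n$ coordinates in $c'\Z$, for a fixed $c'=c'(N)>0$. Note that $\lambda_x+\frac12E_x\subset K_x$.

Next take $l=m-k$. We find a coordinate splitting $\R^m=\R^k\times\R^{m-k}$, written as $\lambda=(\lambda',\lambda'')$, with the following property. Every $\eta\in\R^{m-k}$ with $|\eta-\lambda_x''|\le c''\delta$ is the second component of a point of $K_x$ at distance at most $C\delta$ from $\lambda_x$. Here $c''=c''(N)>0$. Put $h=\frac{c''\delta}{2m}$ and round the coordinates of $\lambda_x$ down to get a point $\sigma\in h\Z^m$.

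There are at most $C\delta^{-n}$ possibilities for the splitting and for $\sigma$. Let $A$ be the set of points $x$ which lead to one of them. Let $\eta$ be one of the vectors $\sigma''$ and $\sigma''+he_a$, $1\le a\le m-k$. For each $x\in A$ there is $u_x\in\R^k$ with $|u_x|\le C\delta$ and $(\sigma'+u_x,\eta)\in K_x$. The function
$$g_\eta(t):=\sup_{x\in A}\bigl((\sigma',\eta)\cdot F(x)-u_x\cdot(t-F'(x))\bigr)$$
is convex and $C\delta$-Lipschitz on $\R^k$. By \eqref{eq:growth}, $g_\eta(F'(y))=(\sigma',\eta)\cdot F(y)$ for all $y\in A$. Hence the $a$-th coordinate of $F''(y)$ equals $\frac1h(g_{\sigma''+he_a}-g_{\sigma''})(F'(y))$. Thus $F(A)$ lies in a graph of the required form.
\end{proof}

\section{Random triangles}\label{sec:random}

\subsection{Setting}
Let $P\subset U$ be a finite non-empty set and let $\varepsilon>0$. For $\lambda\in\R^m$ define a probability measure $\pi_\lambda$ on $P$ by
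$$\pi_\lambda(x)=\frac{e^{-\lambda\cdot F(x)/\varepsilon}}{\mathcal Z(\lambda)}\,,\qquad\mathcal Z(\lambda)=\sum_{y\in P}e^{-\lambda\cdot F(y)/\varepsilon}\,.$$
Let $\gamma$ be the standard Gaussian measure on $\R^m$.

We recall the inequality of Brascamp and Lieb, \cite[Theorem 4.1]{BL}. Let $\nu$ be a probability measure on $\R^m$ with density $e^{-\Phi}$, where $\Phi$ is smooth and has positive definite Hessian. Then every smooth bounded function $g$ satisfies
\begin{equation}\label{eq:BL}
\Var_\nu(g)\le\int\nabla g\cdot(\nabla^2\Phi)^{-1}\nabla g\;d\nu\,.
\end{equation}

\subsection{The mean defect}
The constant in the next theorem depends neither on $P$ nor on $\varepsilon$.

\begin{thm}\label{thm:random}
If all points of $P$ are Euclidean, then
$$\int_{\R^m}\sum_{x,y,z\in P}\pi_\lambda(x)\,\pi_\lambda(y)\,\pi_\lambda(z)\,\Delta(x;y,z)\;d\gamma(\lambda)\le C\varepsilon^2\,.$$
\end{thm}

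\begin{proof}
Choose $\lambda$ with law $\gamma$ and, given $\lambda$, independent points $x,y,z$ with law $\pi_\lambda$. We have to estimate the expectation $\E\,\Delta(x;y,z)$. The joint law of $x,y,z$ is symmetric, so the three terms in \eqref{eq:defect} which involve $q$ have the same mean. Hence
\begin{equation}\label{eq:symmetry}
\E\,\Delta(x;y,z)=\E\bigl[\,2\ip{V_xy}{V_xz}-|V_xy|^2\,\bigr]\,.
\end{equation}

Fix $x\in P$ and denote by $\E_x$ the conditional expectation given $x$. The conditional law $\nu$ of $\lambda$ has density $e^{-\Phi}$, where
$$\Phi(\lambda)=\tfrac12|\lambda|^2+\lambda\cdot F(x)/\varepsilon+\log\mathcal Z(\lambda)+\mathrm{const}\,.$$
We write $\pi_\lambda[\,\cdot\,]$, $\Var_\lambda$ and $\Cov_\lambda$ for the mean, variance and covariance with respect to $\pi_\lambda$. Differentiating, we get, for $u\in\R^m$,
\begin{equation}\label{eq:Phi}
\nabla\Phi=\lambda+\frac{F(x)-\pi_\lambda[F]}\varepsilon\,,\qquad u\cdot(\nabla^2\Phi)u=|u|^2+\Var_\lambda\Bigl(\frac{u\cdot F}\varepsilon\Bigr)\,.
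\end{equation}

Let $h:P\to\R$ be any function and put $g(\lambda)=\pi_\lambda[h]$. Then $u\cdot\nabla g=-\Cov_\lambda(u\cdot F/\varepsilon,h)$. By the Cauchy--Schwarz inequality and \eqref{eq:Phi},
$$(u\cdot\nabla g)^2\le\bigl(u\cdot(\nabla^2\Phi)u\bigr)\cdot\Var_\lambda(h)\,.$$
Taking $u=(\nabla^2\Phi)^{-1}\nabla g$, we see that the integrand in \eqref{eq:BL} is at most $\Var_\lambda(h)=\pi_\lambda[h^2]-g^2$. Therefore
$$\E_x[g^2]-(\E_xg)^2\le\E_x[h(y)^2]-\E_x[g^2]\,.$$
Since $\E_xg=\E_xh(y)$ and $\E_x[g^2]=\E_x[h(y)h(z)]$, this reads
$$\E_x\bigl[\,2h(y)h(z)-h(y)^2\,\bigr]\le(\E_xh(y))^2\,.$$
By assumption, $\R\times T_x$ is a Euclidean space. We apply the last inequality to the coordinates of $y\mapsto V_xy$ and add up:
\begin{equation}\label{eq:local}
\E_x\bigl[\,2\ip{V_xy}{V_xz}-|V_xy|^2\,\bigr]\le|\E_xV_xy|^2\,.
\end{equation}

It remains to estimate the right hand side. We have $\int\nabla\Phi\,d\nu=0$, since $e^{-\Phi}$ has Gaussian decay. By \eqref{eq:Phi}, this means $\E_xF(y)-F(x)=\varepsilon\,\E_x\lambda$. The differentials $D_xf_a$ are linear on the Euclidean space $T_x$. So averaging \eqref{eq:convex} gives, for all $a$,
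$$D_xf_a(\E_x\ell_xy)+\tfrac14\E_xq(x,y)\le\varepsilon\,|\E_x\lambda|\,.$$
We take the maximum over $a$ and use \eqref{eq:max} to get
$$|\E_xV_xy|\le|\E_x\ell_xy|+\tfrac12\E_xq(x,y)\le C\varepsilon\,|\E_x\lambda|\,.$$
Insert this into \eqref{eq:local} and average over $x$. By \eqref{eq:symmetry} and Jensen's inequality,
$\E\,\Delta(x;y,z)\le C\varepsilon^2\,\E|\lambda|^2=Cm\varepsilon^2$.
\end{proof}

\section{Size of singular sets}\label{sec:size}

\subsection{Triangles near a singular point}
The branching at a point can be detected by small triangles with Euclidean vertices.

\begin{lem}\label{lem:triangle}
Let $x\in U$ satisfy $\theta:=\theta(x)>0$. For all sufficiently small $s>0$ there are Euclidean points $y_1,y_2,y_3\in U\cap B_{2s}(x)$, such that $\Delta(y_1;y_2,y_3)>\theta s^2$ and
$$|\lambda\cdot(F(y_i)-F(x))|<C\theta s\quad\text{for all }\lambda\in K_x\text{ and }i=1,2,3\,.$$
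\end{lem}

\begin{proof}
Since $\Delta$ is lower semicontinuous and $K_x$ is compact, the inequalities define an open set of triples. By (F2) we may ignore the requirement that the points be Euclidean.

Let $v,u,\xi$ realize the maximum in the definition of $\theta$. Take $y_1,y_2,y_3$ at distance $s$ from $x$ on fixed geodesics with these starting directions. We have $F(y_1)-F(x)=sD_xF(v)+o(s)$, and similarly for $y_2,y_3$. So the second inequality follows from \eqref{eq:slope}.

The point $x$ is the midpoint of $y_1y_2$, hence $\ell_{y_1}y_2=2\cos s\cdot\ell_{y_1}x$. We use $\Delta\ge0$ once at $y_1$ and twice at $x$:
\begin{align*}
\Delta(y_1;y_2,y_3)&\ge\Delta(y_1;y_2,y_3)-2\cos s\cdot\Delta(y_1;x,y_3)\\
&=2\bigl(2\cos^2s-\cos d(y_1,y_3)-\cos d(y_2,y_3)\bigr)\\
&\ge-2\sin^2s\cdot(\ip v\xi+\ip u\xi)=2\theta\sin^2s\,.\qedhere
\end{align*}
\end{proof}

\subsection{The packing inequality}

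\begin{proof}[Proof of Theorem \ref{thm:packing}]
Let $\Lambda_i\subset\R^m$ be the closed neighborhood of $K_{x_i}$ of radius $\frac{\rho_ir_0}{16\sqrt m}$. The map $F$ is $\sqrt m$-Lipschitz. So \eqref{eq:growth} and the separation assumption imply
\begin{equation}\label{eq:gap}
\lambda\cdot(F(x_{i'})-F(x_i))\ge\tfrac1{16}d(x_i,x_{i'})^2>0\quad\text{for }\lambda\in\Lambda_i\text{ and }i'\ne i\,.
\end{equation}
In particular, the sets $\Lambda_i$ are pairwise disjoint. They lie in a ball of radius $C$ around the origin. Hence $\sum\vol(\Lambda_i)\le C$ and $\gamma(\Lambda_i)\ge c\vol(\Lambda_i)$.

If $\dim(T_{x_i})\le n-1$, then the $i$-th term of \eqref{eq:packing} is at most $C\vol(\Lambda_i)$, by Corollary \ref{cor:volume}. These terms add up to at most $C$. The terms with $\delta_n(x_i)=0$ vanish. We discard all these points. By Lemma \ref{lem:theta}, the remaining numbers $\theta_i:=\theta(x_i)$ are positive and comparable to $\delta_n(x_i)$. In view of Corollary \ref{cor:volume}, it suffices to prove
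\begin{equation}\label{eq:goal}
\sum_i\gamma(\Lambda_i)\cdot\frac{\theta_i}{(\theta_i+\rho_i)^2}\le C\,.
\end{equation}

Let $\varepsilon>0$ be small, depending on the given points and radii, and set $s_i=\varepsilon/(\theta_i+\rho_i)$. Let $P_i$ be the triple provided by Lemma \ref{lem:triangle} for $x_i$ and $s_i$, and let $P=\bigcup P_i$.

Consider $\lambda\in\Lambda_i$. For $y\in P_i$ we have
$$|\lambda\cdot(F(y)-F(x_i))|\le C(\theta_i+\rho_i)s_i=C\varepsilon\,.$$
For $y\in P\setminus P_i$ and small $\varepsilon$, \eqref{eq:gap} bounds $\lambda\cdot(F(y)-F(x_i))$ from below by a positive number independent of $\varepsilon$ and $\lambda$. So, if $\varepsilon$ is small enough, the terms of the sum $e^{\lambda\cdot F(x_i)/\varepsilon}\mathcal Z(\lambda)$ with $y\notin P_i$ add up to at most $1$. The terms with $y\in P_i$ lie between $e^{-C}$ and $e^C$. It follows that
$$\pi_\lambda(y)\ge c\quad\text{for all }\lambda\in\Lambda_i\text{ and }y\in P_i\,.$$

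All terms in Theorem \ref{thm:random} are non-negative. On $\Lambda_i$ we keep only the term given by the triple $P_i$, and obtain
$$\sum_i\gamma(\Lambda_i)\cdot c^3\cdot\theta_is_i^2\le C\varepsilon^2\,.$$
This is \eqref{eq:goal}, and \eqref{eq:packing} is proved.

Finally, let $k\le n-2$, $x_i\notin X_{k+1,\delta}$ and $\rho_i=\rho$. Then $\delta_j(x_i)\ge\delta$ for $j>k$. So the $i$-th term of \eqref{eq:packing} is at least
$$\frac\delta{\delta+\rho}\cdot\rho^k\cdot(\delta+\rho)^{n-k-1}\ge\rho^k\cdot\delta^{n-k-1}\,.$$
This implies the last claim.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The function $w=\delta_{k+1}\cdots\delta_{n-1}$ is bounded and Borel. Fix $0<t\le1$ and, for $l\in\Z$, set
$$A_l=\{x\in U^{\le n}\mid\delta_n(x)\ge t,\ w(x)>2^{-l}\}\,.$$
These sets increase with $l$, and they are empty for very negative $l$. For $0<\rho\le t$ choose inductively maximal $(\rho r_0)$-separated sets $S_l\subset A_l$ with $S_l\subset S_{l+1}$. Their union $S$ is $(\rho r_0)$-separated, hence finite. By Theorem \ref{thm:packing},
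$$\sum_l2^{-l}\cdot\#S_l\cdot\rho^k\le2\sum_{x\in S}w(x)\cdot\rho^k\le C\,.$$
The balls of radius $\rho r_0$ around the points of $S_l$ cover $A_l$. We let $\rho\to0$ and deduce from Fatou's lemma that $\sum_l2^{-l}\Ha^k(A_l)\le C$.

Every number $w\ge0$ is at most the sum of the powers $2^{-l}$ which are smaller than $w$. Hence the integral of $w$ over $U^{\le n}\cap\{\delta_n\ge t\}$ is at most $C$. Outside $X_{k+1,0}$ we have $\delta_n\ge\delta_{k+1}>0$. So the theorem follows by monotone convergence, as $t\to0$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:LiNaber}]
For $n=\dim(U)$, Theorem \ref{thm:integral} gives
$$\int_{U\setminus X_{k+1,0}}\delta_{k+1}^{\,n-k-1}\,d\Ha^k\le C\,.$$
The bound in Theorem \ref{thm:main} follows, since $\delta_{k+1}\ge\delta$ on $U\setminus X_{k+1,\delta}$. Its optimality is shown in Section \ref{sec:examples}.

By Proposition \ref{prop:GH}, $S^k_\epsilon\subset\{\delta_{k+1}\ge c\epsilon\}$. For $k=n-1$ this gives the first claim of the corollary. For $k\le n-2$, the sum of $2^{-i(n-k-1)}$ over all $i$ with $c\,2^{-i}\le\delta_{k+1}(x)$ is at most $C\delta_{k+1}(x)^{n-k-1}$. Integrating, we get the second claim.
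\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:angle}]
By Theorem \ref{thm:integral} it suffices to show $\alpha\le C\delta_{n-1}$ on $Y$. Let $x\in Y$. Since $T_x$ is $N$-doubling, $\alpha(x)\le C$. Consider a $\delta$-spherical $(n-1)$-tuple in $\Sigma_x$, with $\delta\le c$. By (F1) its members are almost orthogonal, so they cannot all be close to the factor $\R^{n-2}$. Thus one of them has a component of norm at least $c$ in the two-dimensional cone. In the circle of length $2\pi+\alpha(x)$, the antipodes of a point form an arc of length $\alpha(x)$. Hence this member has two antipodes at distance at least $c\cdot\min\{\alpha(x),\pi\}$. By (F1) this distance is less than $2\delta$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section the constants $N$, $c$ and $C$ depend only on $n$.

\begin{prop}\label{prop:example}
Let $0\le k<n$ and $0<a_{k+1}\le\dots\le a_{n-1}\le a_n=1$. There are an $n$-dimensional $\CAT(0)$ GCBA space $X$, a tiny ball $U\subset X$ of radius $1$ and capacity bounded by $N$, and a set $A\subset U$, such that
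$$\Ha^k(A)\ge\frac c{a_{k+1}\cdots a_{n-1}}\quad\text{and}\quad A\cap X_{j,\,c\cdot a_j}=\emptyset\ \text{ for }k<j\le n\,.$$
\end{prop}

\begin{proof}
Let $\varphi_a$ be the piecewise linear interpolation of $t^2/2$ at the points of $a\Z$. Below, all sums run over $k<i<n$. Glue two copies of $\R^n$ along the closed convex set
$$\Omega=\Bigl\{t\in\R^n\Bigm|t_n\ge\sum\varphi_{a_i}(t_i)\Bigr\}\,.$$
The resulting proper space $X$ is $\CAT(0)$ by Reshetnyak's gluing theorem, and it is geodesically complete, \cite[Subsection 4.2]{LN}. As a union of two isometric copies of $\R^n$, it is $N$-doubling.

Let $U$ be the unit ball around the origin. Let $A$ be the set of $t\in U\cap\partial\Omega$ with $t_i\in a_i\Z$ for $k<i<n$. The points of $A$ with $|t_1|,\dots,|t_{n-1}|\le\frac1{2n}$ already provide the lower bound on $\Ha^k(A)$.

Fix $t\in A$. The tangent space at $t$ consists of two copies of $\R^n$ glued along
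$$Q=\Bigl\{v\Bigm|\omega(v)\ge\tfrac12\sum a_i|v_i|\Bigr\}\,,\quad\text{where }\omega(v)=v_n-\sum t_iv_i\,.$$
Consider a $\delta$-spherical direction, given by a unit vector $v$ in one of the copies. The folding map onto $\R^n$ is $1$-Lipschitz and preserves norms. So both copies of $-v$ are antipodes of $v$. Their distance is $2d(-v,Q)$, hence $d(-v,Q)<\delta$ by (F1). The same argument for the $2\delta$-spherical direction $-v$ gives $d(v,Q)<2\delta$. Therefore
$$|\omega(v)|+\sum a_i|v_i|\le C\delta\,.$$

Now let $k<j\le n$ and $\delta=c\cdot a_j$. Then $v$ has distance at most $C\cdot c$ from the $(j-1)$-dimensional subspace $\{v_j=\dots=v_{n-1}=\omega(v)=0\}$. On the other hand, the members of a $\delta$-spherical $j$-tuple are $2\delta$-close to $Q$. By (F1), their images in $\R^n$ are orthonormal up to an error $C\delta$. For small $c$ these two conditions are incompatible. Hence $t\notin X_{j,\,c\cdot a_j}$.
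\end{proof}

For $\delta\le c$ and $a_{k+1}=\dots=a_{n-1}=\delta/c$ we obtain $\Ha^k(U\setminus X_{k+1,\delta})\ge c^{\,n-k}\cdot\delta^{\,k+1-n}$. This completes the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:GH}, the same spaces show that the exponent in Corollary \ref{cor:LiNaber} is optimal.

\end{document}
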